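# A short proof of Irie's vanishing theorem for wrapped Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irie proved that the wrapped Floer homology of the zero section vanishes in a compact connected energy sublevel set of a mechanical Hamiltonian whose boundary meets the zero section. We prove this directly from the definition. Above any admissible Hamiltonian we construct another one, all of whose chords have larger action. The continuation map between the two then has no trajectories to count.

## 1. Introduction

Let $N$ be an $n$-dimensional Riemannian manifold, identified with the zero section of $(T^*N,\ \omega=dp\wedge dq)$. For $V\in C^\infty(N)$ and $h\in\mathbb R$, put
$$
E(q,p)=\tfrac12|p|^2+V(q),\qquad D=\{E\le h\},\qquad K=D\cap N=\{V\le h\}.
$$

**Theorem 1** (Irie [Ir, Theorem 4.2]). *Suppose that $h$ is a regular value of $V$, that $E^{-1}(h)$ is compact and meets $N$, and that $D$ is connected. Then* $\mathrm{WFH}_*(D,\omega,K)=0$.

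Irie used this to reprove Bolotin's theorem [Bo] on the existence of brake orbits.

### Known proofs

Irie decomposes $K$ into handles and shows, following Cieliebak [Ci], that wrapped Floer homology is unchanged as each handle is attached. This requires deformation invariance, a genericity theorem for chords, confinement of Floer trajectories, and index estimates. Broćić [Br] gives a recent account, in which he repairs a minor gap in the choice of Hamiltonians by adapting work of Fauck.

Later vanishing theorems give shorter routes. The manifold $K$ carries a function $f$ without critical points, and translation by $df$ is a classical way to displace subsets of a cotangent bundle. One can combine this with any of the following results.

* Displaceability implies the vanishing of symplectic cohomology, and hence of wrapped Floer cohomology (Ritter [Ri]). The proof uses Rabinowitz Floer homology, a long exact sequence, and ring and module structures.
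* Wrapped Floer homology vanishes if the domain can be displaced from the completed Lagrangian (Cieliebak–Oancea [CO, Theorem 9.11(b)]; Kim–Kim–Kwon [KKK, Corollary 2.15]). The proof in [KKK], following Kang [Ka], compares filtered wrapped Floer homology with the Floer homology of a perturbed action functional.
* An exact Lagrangian disjoint from the core has vanishing wrapped Floer cohomology. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko [CDGG] prove this, also for immersions, by moving the Lagrangian outwards with the Liouville flow and estimating the effect of continuation maps on the action.

The last is the simplest route I know and the closest to this paper. The idea of using the action once the Lagrangian misses the core is taken from there.

### What is new

We use none of these theorems, and no invariance theorem. The domain and the Lagrangian stay fixed. We only choose a Hamiltonian, and we obtain a statement at chain level. Its terms are recalled in Section 2.

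**Theorem 2.** *Under the hypotheses of Theorem 1, let $\lambda$ be any Liouville form on $(D,\omega)$ with $\lambda|_K=0$. For every admissible Hamiltonian $H$ there is an admissible Hamiltonian $H'>H$, of larger slope, such that every chord of $H'$ has larger action than every chord of $H$.*

Continuation trajectories cannot increase the action, so Theorem 1 follows at once. No handles, indices, filtered homology groups, products or auxiliary Floer theories are needed.

The idea is as follows. Let $\sigma$ be the radial coordinate of a Liouville form $\mu$. Every time-one trajectory of $k(\sigma-\delta)$ has $\mu$-action exactly $k\delta$. This Hamiltonian has to be flattened near the core of $\mu$. If the core misses the Lagrangian, no chord sees the flattening, so all actions tend to infinity with $k$.

## 2. Definitions

We use the conventions of [Ir]. In particular, $\iota_{X_H}\omega=-dH$.

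A *Liouville form* on a compact symplectic manifold $(M,\omega)$ is a primitive $\lambda$ of $\omega$ whose Liouville field $Z_\lambda$, defined by $\iota_{Z_\lambda}\omega=\lambda$, points strictly outwards along $\partial M$. Its *core* is the set of points whose forward $Z_\lambda$-orbit stays in $M$ for all time. For any primitive $\lambda$ and any functions $H,S$, the definitions give
$$
\lambda(X_H)=Z_\lambda H,\qquad Z_{\lambda-dS}=Z_\lambda+X_S. \tag{1}
$$

Let $L\subset M$ be a compact Lagrangian, transverse to $\partial M$, with $\partial L=L\cap\partial M$ and $\lambda|_L=0$. The completions are
$$
W=M\cup\big(\partial M\times[1,\infty)\big),\qquad \hat L=L\cup\big(\partial L\times[1,\infty)\big).
$$
On the end, with coordinates $(z,\rho)$, we set $\lambda=\rho\alpha$, where $\alpha=\lambda|_{\partial M}$.

A *chord* of $H\in C^\infty(W)$ is a trajectory $x\colon[0,1]\to W$ of $X_H$ with both ends on $\hat L$. The *action* of a path is
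$$
\mathcal A_H(x)=\int_0^1\big(\lambda(\dot x)-H(x)\big)\,dt .
$$
A Hamiltonian $H$ is *admissible* if:

* outside a compact set, $H=a(z)\rho+b$ for a positive function $a$, called the *slope*, and a constant $b$;
* its chords lie in a compact set and are nondegenerate.

An admissible $H$ has finitely many chords, and they generate its Floer complex. The group $\mathrm{WFH}_*$ is the direct limit of the homologies $\mathrm{WFH}_*(H)$ under the continuation maps, as the slope increases.

We take this construction as given, since it is needed to state Theorem 1. We use two elementary facts about it.

**Monotonicity.** Suppose that $H'\ge H$ and that $H'$ has larger slope. Put $H^s=H+\nu(s)(H'-H)$, where $\nu$ increases from $0$ to $1$ on a compact interval and is constant on either side of it. The continuation map counts solutions $u\colon\mathbb R\times[0,1]\to W$ of
$$
\partial_su=J^s_t\big(\partial_tu-X_{H^s}(u)\big)
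$$
with boundary on $\hat L$, where the almost complex structures $J^s_t$ are compatible with $\omega$. The solutions run from a chord $x_-$ of $H$ at $s=-\infty$ to a chord $x_+$ of $H'$ at $s=+\infty$. Since $\lambda|_{\hat L}=0$, differentiation gives
$$
\frac{d}{ds}\mathcal A_{H^s}\big(u(s,\cdot)\big)=-\int_0^1\Big(|\partial_su|^2+\nu'(s)\,(H'-H)(u)\Big)dt\le0 .
$$
Hence such a solution can exist only if
$$
\mathcal A_{H'}(x_+)\le\mathcal A_H(x_-). \tag{2}
$$

**Genericity.** Suppose that $G=\rho+\text{const}$ outside a compact set. For almost every $k>0$, the function $kG$ is a $C^\infty$-limit of admissible Hamiltonians that agree with it outside a fixed compact set. This is the usual consequence of Sard's theorem by which one sets up the direct limit; see [AS, Lemma 8.1]. The appendix gives a direct proof for the function $G$ that we use.

## 3. A Liouville form whose core misses the zero section

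Assume the hypotheses of Theorem 1. The set $K$ is the projection to $N$ of both $E^{-1}(h)$ and $D$. It is therefore a compact connected manifold, and its boundary $V^{-1}(h)$ is nonempty. Also, $D$ is compact and deformation retracts onto $K$ along the fibres.

**Lemma 3.** *There is a Liouville form $\mu$ on $(D,\omega)$ such that $\mu-p\,dq$ is exact and the core of $\mu$ is disjoint from $K$.*

*Proof.* First, there is a smooth function $f$ with no critical point on $K$. If $n=1$, then $K$ is an interval and this is clear. If $n\ge2$, take a connected, relatively compact open neighbourhood $U$ of $K$. A Morse function on $N$ has finitely many critical points in $U$. A diffeomorphism of $U$ moves them into the nonempty open set $U\setminus K$, which gives $f$.

Next we recall the Liouville form used by Irie. Put $P(q,p)=p(\nabla V(q))$. The field $X_P$ is the cotangent lift of $\nabla V$. Thus $X_PV=|\nabla V|^2$, and $X_P|p|^2$ is a quadratic form on each fibre. Choose $\beta>0$ so small that $\beta\,\big|X_P|p|^2\big|\le|p|^2$ over $K$. The primitive $\lambda_0=p\,dq-\beta\,dP$ has Liouville field $Y=p\,\partial_p+\beta X_P$, and over $K$ we have
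$$
Y|p|^2\ge|p|^2,\qquad YE\ge\tfrac12|p|^2+\beta|\nabla V|^2. \tag{3}
$$
Since $h$ is a regular value of $V$, it follows that $YE>0$ on $\partial D$.

Now push $\lambda_0$ forward by the symplectic translation $\tau(q,p)=(q,p+\varepsilon\,df_q)$:
$$
\mu=\tau_*\lambda_0=p\,dq-d\big(\varepsilon f+\beta\,P\circ\tau^{-1}\big),\qquad Z_\mu=\tau_*Y .
$$
For small $\varepsilon>0$ we still have $Z_\mu E>0$ on the compact set $\partial D$, so $\mu$ is a Liouville form on $D$.

By (3), the function $\kappa=|p-\varepsilon\,df_q|^2$ satisfies $Z_\mu\kappa\ge\kappa$ on $D$. So $\kappa$ grows at least exponentially along any forward orbit on which it is initially positive. As $\kappa$ is bounded on $D$, it vanishes on the core. But $\kappa=\varepsilon^2|df|^2>0$ on $K$. ∎

## 4. The action estimate

**Proposition 4.** *Let $(M,\lambda,L)$ be as in Section 2. Suppose that $M$ has a Liouville form $\mu=\lambda-dS$ whose core $C$ is disjoint from $L$. Then for every admissible $H$ and every $A\in\mathbb R$ there is an admissible $H'>H$, of larger slope, all of whose chords have action greater than $A$.*

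*Proof.* **Step 1: the radial coordinate of $\mu$.** Extend $S$ smoothly to $W$. The inequality $(Z_\lambda+X_S)\rho>0$ holds on $\partial M$, and hence on $\{1\le\rho\le1+\eta\}$ for some $\eta\in(0,1)$. Let $\chi=\chi(\rho)$ be a cutoff with values in $[0,1]$, equal to $1$ on a neighbourhood of $M$ and to $0$ for $\rho\ge1+\eta$. Since $X_\rho\rho=0$,
$$
(Z_\lambda+X_{\chi S})\rho=(1-\chi)\rho+\chi\cdot(Z_\lambda+X_S)\rho>0\qquad\text{for }\rho\ge1 .
$$
Replace $S$ by $\chi S$. Then $S$ has compact support, $\mu=\lambda-dS$ is defined on all of $W$, and $\mu=\lambda$ for $\rho\ge2$. Every $Z_\mu$-orbit outside $C$ crosses $\{\rho=2\}$ exactly once.

Define $\sigma\colon W\setminus C\to(0,\infty)$ by
$$
Z_\mu\sigma=\sigma,\qquad \sigma=\rho\quad\text{on }\{\rho\ge2\}.
$$
Each set $\{\sigma\ge t\}$ with $t>0$ is the image of $\{\rho\ge2\}$ under the flow, so it is closed in $W$. Thus $\sigma$ extends continuously by $0$ over $C$.

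The Lagrangian $\hat L$ misses $C$, and $\sigma\ge2$ outside a compact set. So there is $\delta>0$ with $\sigma>2\delta$ on $\hat L$.

**Step 2: the Hamiltonian.** Choose a smooth function $g\ge0$ with $g(t)=0$ for $t\le\delta$ and $g(t)=t-\delta$ for $t\ge2\delta$. Then $G=g(\sigma)$ is smooth and nonnegative, and it equals $\rho-\delta$ outside a compact set.

Fix $k_0$ larger than the maximum of the slope of $H$, and then a constant $c$ with $k_0G+c>H$ everywhere. Since $G\ge0$,
$$
F_k:=kG+c>H\qquad\text{for all }k\ge k_0 .
$$

Let $x$ be a chord of $F_k$. It starts on $\hat L$, and $\sigma$ is constant along it. It therefore lies in $\{\sigma>2\delta\}$, where $F_k=k(\sigma-\delta)+c$. By (1), $\mu(\dot x)=Z_\mu F_k=k\sigma$. As $\lambda=\mu+dS$, we obtain
$$
\boxed{\ \mathcal A_{F_k}(x)=k\delta-c+S(x(1))-S(x(0))\ \ge\ k\delta-c-2\max|S| .\ } \tag{4}
$$
Here $\delta$, $c$ and $S$ do not depend on $k$. So for all large $k$, every chord of $F_k$ has action greater than $A$.

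**Step 3: a small perturbation.** By genericity, we can fix such a $k$ and admissible Hamiltonians $H_j\to F_k$ that agree with $F_k$ outside a fixed compact set. For large $j$ we have $H_j>H$.

The chords of all the $H_j$ lie in one compact set. Hence any sequence of chords $x_j$ of $H_j$, with $j\to\infty$, has a subsequence converging in $C^1$ to a chord of $F_k$, and the actions converge too. So for large $j$ all chords of $H_j$ have action greater than $A$. Take $H'=H_j$. ∎

**Proof of Theorem 2.** The form $\lambda-p\,dq$ is closed and restricts to zero on the deformation retract $K$ of $D$, so it is exact. Thus $\lambda-\mu$ is exact, where $\mu$ is given by Lemma 3. Apply Proposition 4 to $(D,\lambda,K)$, taking for $A$ an upper bound for the actions of the finitely many chords of $H$. ∎

**Proof of Theorem 1.** Every class in the direct limit comes from $\mathrm{WFH}_*(H)$ for some admissible $H$. Take $H'$ as in Theorem 2. By (2), there is no continuation trajectory from a chord of $H$ to a chord of $H'$. So the map $\mathrm{WFH}_*(H)\to\mathrm{WFH}_*(H')$ is zero, and the class vanishes. ∎

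## 5. Remarks

1. The proof treats every Liouville form $\lambda$ with $\lambda|_K=0$. So it does not even use the independence of $\mathrm{WFH}_*(D,\omega,K)$ from the choice of $\lambda$.

2. The moduli spaces in question are empty, so gradings and coefficients play no role. The Hamiltonian $H'$ has constant slope. The proof therefore also applies to the common definition that allows only constant slopes, where the ordinary maximum principle replaces the $C^0$-estimates of [Ir].

3. Bolotin's theorem follows as in [Ir]. If $\partial K$ had no Reeb chord in $\partial D$, the standard reduction to Morse theory would give $\mathrm{WFH}_*(D,\omega,K)\cong H_*(K,\partial K;\mathbb Z_2)\ne0$. A Reeb chord is, up to parametrisation, half of a brake orbit of energy $h$.

## Appendix. Genericity

For completeness we prove the standard genericity statement for the function $G$ of Step 2, keeping all Hamiltonians autonomous as in [Ir].

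*Choice of $k$.* The lengths of Reeb chords of $\partial L$ and the periods of closed Reeb orbits of $\alpha$ form a set of measure zero. To see this, let $\psi^t$ be the Reeb flow, and put $e(z,t)=(z,\psi^tz)$ and $\gamma=\mathrm{pr}_2^*\alpha-\mathrm{pr}_1^*\alpha$. Then $e^*\gamma=dt$. Let $Q\subset\partial M\times\partial M$ be either $\partial L\times\partial L$ or the diagonal. Since $\gamma$ vanishes on $TQ$, there is a smooth function $v$ with $v=0$ and $dv=\gamma$ at every point of $Q$. Each $(z,t)\in e^{-1}(Q)$ is then a critical point of $t-v\circ e$ with critical value $t$, so Sard's theorem applies.

Take $k>0$ outside this null set, and let $\phi$ be the time-one map of $kG$. The set $T=\hat L\cap\phi^{-1}(\hat L)$ is compact, because $k$ is not the length of a Reeb chord. The flow of $Z_\mu$ identifies $(W\setminus C,\mu)$ with $(\partial M\times(0,\infty),\sigma\alpha)$, and there each chord of $kG$ projects to a Reeb trajectory of length $k$. Since $k$ is not a period, $\phi(y)\ne y$ for all $y\in T$.

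*Perturbation.* We can therefore choose $u_1,\dots,u_m\in C_c^\infty(W)$ such that, for each $y\in T$, the vectors $\big(X_{u_i}(y),X_{u_i}(\phi(y))\big)$ span $T_yW\oplus T_{\phi(y)}W$. For $w\in\mathbb R^m$, let $\theta_w$ be the time-one map of $\sum w_iu_i$, and put
$$
e_w(y)=\big(\theta_w(y),\ \theta_w(\phi(y))\big).
$$
The Hamiltonian $kG\circ\theta_w^{-1}$ has time-one map $\theta_w\phi\,\theta_w^{-1}$. So its chords correspond to the points of $e_w^{-1}(\hat L\times\hat L)$, and they are all nondegenerate exactly when $e_w$ is transverse to $\hat L\times\hat L$.

The map $(w,y)\mapsto e_w(y)$ is a submersion on $B\times O$, for some ball $B$ about $0$ and some open neighbourhood $O$ of $T$. Outside a fixed compact set we have $e_w=e_0$. So, after shrinking $B$, we have $e_w^{-1}(\hat L\times\hat L)\subset O$ for all $w\in B$. By parametric transversality, $kG\circ\theta_w^{-1}$ is admissible for almost every $w\in B$. These Hamiltonians agree with $kG$ outside a fixed compact set and converge to it as $w\to0$. ∎
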